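\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\I}{{\bf 1}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\N}{{\mathbb N}}
\nc{\Z}{{\mathbb Z}}
\nc{\R}{{\mathbb R}}
\nc{\BG}{{\mathbb G}}
\nc{\BB}{{\mathbb B}}
\nc{\BM}{{\mathbb M}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\BQ}{\mathbb{Q}}
\nc{\cE}{{\mathcal E}}
\nc{\bs}{{\mathbf s}}
\nc{\by}{{\mathbf y}}

\begin{document}
\title{Tail processes and independent noise:\\
A characterization via anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which tail processes can be produced from independent noise.
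The index set is any non-compact, locally compact second countable group $\BG$.
A random field is noise-driven if it is an equivariant measurable function of a
marked Poisson process on $\BG$. We prove that a stationary tail measure belongs to a
regularly varying noise-driven field if and only if it is a limit of tail measures
with a moving shift representation. Necessity rests on a
single big jump principle for arbitrary Poisson functionals.
On hyperbolic groups and semisimple Lie groups the condition means that the tail process
can be anchored in the boundary. On trees it means that clusters of exceedances have at most
two ends. We deduce that every tail process comes from a noise-driven field
iff $\BG$ is amenable, from a mixing field iff $\BG$ has the Haagerup property, and from
an ergodic field iff $\BG$ does not have property (T).
\end{abstract}

\section{Introduction}

The tail process \cite{BaSe09} describes a regularly varying time series near a time
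at which it takes a large value. Its law is a Palm measure \cite{Plan21,Last23}.
Last \cite{Last23} proposed to take this as an intrinsic definition of tail
processes on general Abelian groups, and asked whether the objects so defined
are tail processes of actual stationary fields.
Positive answers are known for $\Z$ \cite{Jan19,DoHaSo18}, for $\R$ \cite{So21}, and for
$\R^d$ and countable Abelian groups \cite{Hash26}. The standard construction uses a max-stable
field, which need not even be ergodic. Most models of extreme value theory are of a different kind.
Moving maxima, linear fields, solutions of stochastic recurrences and scores of a Poisson
process are all equivariant functions of independent noise.
The aim of this paper is to find all tail processes of such {\em noise-driven} fields.
We do not assume the group to be Abelian, so that trees and hyperbolic spaces are included;
see \cite{SaRoy18,HaNo26,AvRoy26} for stable and max-stable fields on non-Abelian index sets.

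The simplest noise-driven fields are mixed moving maxima, whose large values are
caused by a single point of the noise. Their tail measures are those with a moving
shift representation. Our main result says that, up to closure, there are no others,
however complicated the function of the noise may be.

Section \ref{sectail} contains definitions and a method for gluing a sequence of tail measures
into one regularly varying field. In Section \ref{seckernel} we relax the anchoring
maps of \cite{Plan21,So21,Last23} to kernels and use them to produce moving shift representations.
Theorem \ref{tanchor} in Section \ref{secrare} shows that any event of probability $p$
in the noise has such a kernel, which agrees with all its translates up to
a relative error $9/\sqrt{\log(1/p)}$.
In Section \ref{secmain} we prove the main result, Theorem \ref{tmain}. It also shows
that a max-stable field is a limit of noise-driven fields only if it is a limit
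of mixed moving maxima. Section \ref{secboundary} turns the characterization into
intrinsic criteria (Theorems \ref{tboundary} and \ref{ttree}) and finds the
exact threshold for Brown--Resnick tail fields on a tree.
In Section \ref{secgroup} we address a theme of \cite{OwSa12}, namely what ergodic properties
of a field imply about its tail measure. Theorem \ref{tgroup} shows that the answer is governed by
amenability, the Haagerup property and property (T).

The closest earlier work is by Fr\k{a}czyk \cite{Fr25}. He proved that, on a countable group,
the statistics of small sets in a Bernoulli shift can be approximated in the regular
action, and that sparse factors of i.i.d.\ on exact groups are nearly hyperfinite.
The idea of weighting the noise variables by their contribution to the entropy
of a rare event is his, and for countable $\BG$ a qualitative form of
Theorem \ref{tanchor} should be credited to him.
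Related entropy inequalities appear in \cite{CHV20}, and limits of regular actions
in infinite measure are studied in \cite{BeBo25}.
We give a different proof, based on F\"ollmer's drift \cite{Fo85,Le13}, which
applies to Poisson noise on all locally compact second countable groups, unimodular or not.
To our knowledge this generality is new, as are the characterization of tail measures and
its consequences. On amenable groups, in particular on the second countable groups of \cite{Last23},
the characterization says that every tail process occurs. The obstruction appears only on non-amenable groups.

\section{Tail measures and regular variation}\label{sectail}

Let $\BG$ be a non-compact, locally compact second countable Hausdorff group with neutral
element $e$ and left Haar measure $\lambda$. We write $\|\cdot\|_1$ for the norm of $L^1(\lambda)$.
We fix $\alpha>0$ and put $\rho(du):=\alpha u^{-\alpha-1}du$ on $(0,\infty)$.

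A {\em flow} on a standard Borel space $\Omega$ is a jointly measurable family of maps
$\theta_s$, $s\in\BG$, such that $\theta_e$ is the identity and $\theta_t\circ\theta_s=\theta_{st}$.
A {\em stationary field} $(\BP,Y)$ consists of a $\sigma$-finite flow-invariant measure $\BP$
and measurable functions $Y_s=Y_e\circ\theta_s$ with values in $[0,\infty)$, such that
$\BP(Y_e>y)<\infty$ for all $y>0$. It is a {\em random} field if $\BP$ is a probability
measure. We shall use the standard fact that $s\mapsto f\circ\theta_s$ is continuous in $L^1(\BP)$
for $f\in L^1(\BP)$. The {\em survival function}
\begin{align*}
S_\BP(\bs,\by):=\BP(Y_{s_1}>y_1,\dots,Y_{s_k}>y_k),\quad \bs\in\BG^k,\ \by\in(0,\infty)^k,\ k\in\N,
\end{align*}
determines the finite-dimensional distributions away from the origin.
Any jointly measurable field with a finite left-invariant survival function has a
version of the above form, by point realization \cite{Mackey62}.

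A {\em tail measure} is a stationary field $(\nu,Y)$ with $\nu(Y_e>1)=1$ and
$S_\nu(\bs,u\by)=u^{-\alpha}S_\nu(\bs,\by)$ for $u>0$. We identify tail measures having the same
survival function. The {\em tail process} is $Y$ under the Palm measure
$\BQ:=\nu(\cdot\cap\{Y_e>1\})$, and $\chi(s):=\BQ(Y_s>1)$ is the {\em extremogram}.
A stationary random field $X$ is {\em regularly varying} with tail measure $\nu$ if
\begin{align*}
\lim_{x\to\infty}\frac{\BP(X_{s_1}>xy_1,\dots,X_{s_k}>xy_k)}{\BP(X_e>x)}=S_\nu(\bs,\by)
\quad\text{for all $k,\bs,\by$}.
\end{align*}
For tail measures we write $\nu_n\to\nu$ if $S_{\nu_n}\to S_\nu$ pointwise.

\begin{lemma}\label{lmetric}
If $\nu_n\to\nu$, then $S_{\nu_n}\to S_\nu$ locally uniformly for each $k$.
In particular this convergence is metrizable.
\end{lemma}
\begin{proof}
Let $d_n(s):=\nu_n(\{Y_e>1\}\triangle\{Y_s>1\})$. These functions are continuous, symmetric,
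subadditive and bounded by $2$, and they converge pointwise to the corresponding function $d$ of $\nu$.
Let $U$ be a compact neighbourhood of $e$. Integrating $d_n(s)\le d_n(st)+d_n(t)$ over $t\in U$ gives
\begin{align*}
\lambda(U)d_n(s)\le 2\int_U d_n\,d\lambda+2\lambda(sU\setminus U).
\end{align*}
The integral tends to $\int_Ud\,d\lambda$. Choosing first $U$ small and then $s$ close to $e$, we see that
the $d_n$ are equicontinuous at $e$. Since
\begin{align*}
|S_{\nu_n}(\bs,\by)-S_{\nu_n}(\bs',\by')|\le
\sum_i\big(y_i^{-\alpha}d_n(s_i^{-1}s_i')+|y_i^{-\alpha}-(y_i')^{-\alpha}|\big),
\end{align*}
the survival functions are equicontinuous.
\end{proof}

Let $(\BP,V)$ be a stationary field with $c:=\int V_e^\alpha\,d\BP\in(0,\infty)$.
The field $uV$ under $c^{-1}\BP\otimes\rho(du)$ is a tail measure, which we denote by $[V]$.
Its survival function is
\begin{align}\label{ebracket}
S_{[V]}(\bs,\by)=c^{-1}\int\min_i(V_{s_i}/y_i)^\alpha\,d\BP.
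\end{align}
For a stationary field $X$, $x>0$ and $R>1$ we define the truncated field
\begin{align*}
X^{x,R}_s:=x^{-1}X_s\I\{x<X_s\le Rx\}.
\end{align*}

\begin{lemma}\label{ltrunc}
Let $(\nu,Y)$ be a tail measure. Then $\int (Y^{1,R}_e)^\alpha\,d\nu=\alpha\log R$, and
$[Y^{1,R}]\to\nu$ as $R\to\infty$.
\end{lemma}
\begin{proof}
The first assertion is clear. For the second we may assume $s_1=e$. Put $W_s:=Y_s/Y_e$.
By homogeneity, the distribution of $(Y_{s_i})$ on $\{Y_e>0\}$ is that of $(uW_{s_i})$ under
$\BQ\ot\-\rho(du)$. Hence $S_\nu(\bs,\by)=\BE_\BQ\min_i(W_{s_i}/y_i)^\alpha$ and
\begin{align*}
S_{[Y^{1,R}]}(\bs,\by)=\BE_\BQ\Big[\min_i(W_{s_i}/y_i)^\alpha\,
\frac1{\log R}\int\I\{1<uW_{s_i}\le R\text{ for all $i$}\}\,\frac{du}u\Big].
\end{align*}
The factor after the minimum is at most $1$, and tends to $1$ if all $W_{s_i}$ are positive.
Dominated convergence applies.
\end{proof}

Given a stationary field $(\Lambda,Y)$, let $\Pi$ be a Poisson process with intensity measure $\Lambda$.
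We call $X_s:=\sup_{\omega\in\Pi}Y_s(\omega)$ the {\em maximum field} of $\Lambda$. It is a stationary random field with
\begin{align}\label{emax}
\BP(X_{s_1}\le y_1,\dots,X_{s_k}\le y_k)=\exp\Big[-\Lambda\Big(\bigcup_i\{Y_{s_i}>y_i\}\Big)\Big].
\end{align}
The maximum field of a tail measure is its {\em max-stable field}.
If $x^\alpha S_\Lambda(\bs,x\by)\to S_\nu(\bs,\by)$ as $x\to\infty$, for all $\bs,\by$, then
$X$ is regularly varying with tail measure $\nu$. Indeed, the probability that two
points of $\Pi$ exceed a level of order $x$ somewhere on a given finite set is $O(x^{-2\alpha})$.
The next lemma uses different tail measures at different heights.

\begin{lemma}\label{lglue}
Let $(\BP_n,V^n)$, $n\in\N$, be stationary fields with values in $\{0\}\cup(1,R_n]$ such that
$\int(V^n_e)^\alpha\,d\BP_n=1$ and $[V^n]\to\nu$. There are measurable
$\phi_n\colon(0,\infty)\to[0,1]$ with the following property. Let
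\begin{align*}
\Lambda:=\sum_n\BP_n\otimes\phi_n(u)\rho(du)
\end{align*}
on the disjoint union of the underlying spaces, with the field given by $uV^n$ on the $n$-th part.
Then this is a stationary field, and its maximum field is regularly varying with tail measure $\nu$.
\end{lemma}
\begin{proof}
We may assume $\log R_n\ge1$. Take $0=a_1<a_2<\cdots$. Let $\phi_n$ be the piecewise linear function of $\log u$
which equals $\I\{m=n\}$ at $\log u=a_m$ and is constant for $u\le 1$. Then $\sum_n\phi_n=1$.
If the $a_m$ grow fast enough, then $\phi_n$ has Lipschitz constant at most $2^{-n}/\log R_n$ in $\log u$.
Substituting $u=xv$ gives
\begin{align*}
x^\alpha S_\Lambda(\bs,x\by)=\sum_n\iint\phi_n(xv)\I\{vV^n_{s_i}>y_i\text{ for all $i$}\}\,\rho(dv)\,d\BP_n.
\end{align*}
If we replace $\phi_n(xv)$ by $\phi_n(x)$, we obtain $\sum_n\phi_n(x)S_{[V^n]}(\bs,\by)$, which tends to $S_\nu(\bs,\by)$.
Keeping only the condition for $i=1$ and substituting $v=y_1r/V^n_{s_1}$, we bound the error in the $n$-th term by
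\begin{align*}
y_1^{-\alpha}\int(V^n_{s_1})^\alpha\int_1^\infty\big|\phi_n(xy_1r/V^n_{s_1})-\phi_n(x)\big|\,\rho(dr)\,d\BP_n
\le y_1^{-\alpha}2^{-n}\big(|\log y_1|+\alpha^{-1}+1\big).
\end{align*}
For fixed $n$ the left-hand side vanishes for large $x$. Thus $S_\Lambda$ is finite and the total error tends to $0$.
\end{proof}

\section{Moving shifts and anchoring kernels}\label{seckernel}

A tail measure $\nu$ has a {\em moving shift representation} if there is a measurable
field $F=(F_s)_{s\in\BG}$ with values in $[0,\infty)$, defined on a $\sigma$-finite standard measure space with measure $\BM$, such that
\begin{align}\label{emoving}
S_\nu(\bs,\by)=\iint\min_i(F_{g^{-1}s_i}/y_i)^\alpha\,\lambda(dg)\,d\BM.
\end{align}
By rescaling $F$ one can make $\BM$ a probability measure, as in \cite[Section 7]{Last23}.
We then realize $\nu$ as $\lambda(dg)\otimes\BM\otimes\rho(du)$, with $Y_s=uF_{g^{-1}s}$. The flow maps
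$g$ to $s^{-1}g$ and fixes the other coordinates. The max-stable field of $\nu$ is a {\em mixed moving maximum}.
We call a tail measure {\em approximable} if it is a limit of tail measures with a moving shift
representation. By Lemma \ref{lmetric}, a limit of approximable tail measures is approximable.

Let $A\subset\Omega$ be measurable and write $A_s:=\theta_s^{-1}A$. An {\em anchoring kernel} for $A$ is a measurable
$w\colon\Omega\times\BG\to[0,\infty)$ with $\|w(\omega,\cdot)\|_1=\I_A(\omega)$. We put
\begin{align*}
w_s(\omega,g):=w(\theta_s\omega,s^{-1}g),\qquad
\Delta_w(s):=\int_{A\cap A_s}\|w_e-w_s\|_1\,d\BP.
\end{align*}
On $A_s$, the function $w_s$ is the density of an anchor proposed by the site $s$; it is an invariant
transport kernel in the sense of \cite{LaTho09}. For a (randomized) anchoring map all sites make the
same proposal, and $\Delta_w$ measures the failure of this property.

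\begin{lemma}\label{lcut}
Let $(\BP,V)$ be a stationary field with $V\le R$ and $c:=\int V_e^\alpha\,d\BP\in(0,\infty)$. Let $w$
be an anchoring kernel for a set $A\supset\{V_e>0\}$. Then there is a tail measure $\nu'$ with a moving shift
representation such that, for all $\bs,\by$,
\begin{align*}
|S_{[V]}(\bs,\by)-S_{\nu'}(\bs,\by)|\le c^{-1}(R/y_1)^\alpha\sum_{i=2}^k\Delta_w(s_1^{-1}s_i).
\end{align*}
\end{lemma}
\begin{proof}
On $\Omega\times(0,\infty)$, with $\BM:=c^{-1}\BP\otimes dr$, define
$F_t(\omega,r):=V_t(\omega)\I\{w_t(\omega,e)>r\}$. Then
\begin{align*}
F_{g^{-1}s}(\theta_g\omega,r)=V_s(\omega)\I\{w_s(\omega,g)>r\}.
\end{align*}
Since $\BP$ is invariant under $\theta_g$, the right-hand side of \eqref{emoving} equals
\begin{align*}
c^{-1}\int\min_i(V_{s_i}/y_i)^\alpha\,\big\|\min_iw_{s_i}\big\|_1\,d\BP.
\end{align*}
For $k=1$ and $y_1=1$ this is $1$, so it defines a tail measure $\nu'$. If all $V_{s_i}$ are positive, then
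\begin{align*}
0\le1-\big\|\min_iw_{s_i}\big\|_1\le\sum_{i\ge2}\|w_{s_1}-w_{s_i}\|_1.
\end{align*}
Compare with \eqref{ebracket} and use stationarity.
\end{proof}

\begin{corollary}\label{ccut}
Let $(\nu,Y)$ be a tail measure. If there are anchoring kernels $w^n$ for $\{Y_e>1\}$
such that $\Delta_{w^n}(s)\to0$ for each $s\in\BG$, then $\nu$ is approximable.
\end{corollary}
\begin{proof}
By Lemma \ref{lcut} each $[Y^{1,R}]$ is approximable. Now use Lemma \ref{ltrunc}.
\end{proof}

\section{Anchoring rare events}\label{secrare}

The {\em noise} is a Poisson process $\eta$ on $\BG\times[0,\infty)$ with intensity measure
$\lambda(dg)\,dm$. The flow $\theta_s$ maps each point $(g,m)$ to $(s^{-1}g,m)$.
A random field is {\em noise-driven} if it has the finite-dimensional distributions
of $(f(\theta_s\eta))_{s\in\BG}$ for some measurable $f$.
A marked Poisson process on $\BG$ with any $\sigma$-finite standard mark measure is
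an equivariant function of $\eta$. For countable $\BG$ the noise-driven fields are the
factors of i.i.d.

\begin{theorem}\label{tanchor}
Let $A$ be an event of the noise with probability $p\in(0,1)$. Then there
is an anchoring kernel $w$ for $A$ such that
\begin{align*}
\Delta_w(s)\le\frac{9p}{\sqrt{\log(1/p)}},\quad s\in\BG.
\end{align*}
\end{theorem}
\begin{proof}
We first generate $\eta$ from Brownian motions. Let $x_1,x_2,\dots$ be the points of
a Poisson process $\Phi$ on $\BG$ with intensity measure $\lambda$. Let $B=(B^j)_{j\in\N}$ be
independent standard Brownian motions on $[0,1]$, independent of $\Phi$. By a fixed measurable map, turn
$B^j$ into a Poisson process $\eta_j$ on $\BG\times[0,\infty)\times[0,1]$ with intensity measure $\lambda(dg)\,dm\,dv$.
Take a measurable $a\colon\BG\to(0,\infty)$ with $\int a(g^{-1})\,\lambda(dg)<\infty$ and put
\begin{align*}
a_j(y):=\frac{a(x_j^{-1}y)}{\sum_ia(x_i^{-1}y)}.
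\end{align*}
The denominator has finite mean, so almost surely $\sum_ja_j=1$ holds $\lambda$-a.e.
Let $\eta$ consist of the points $(x_jg,m)$ with $j\in\N$, $(g,m,v)\in\eta_j$ and $v\le a_j(x_jg)$.
Given $\Phi$, this is a Poisson process with intensity measure $\lambda(dg)\,dm$. Hence $\eta$ is
a copy of the noise and is independent of $\Phi$. Replacing each $x_j$ by $s^{-1}x_j$, while keeping $B$, replaces
$\eta$ by $\theta_s\eta$.

Let $\mathcal F_t$ be the (augmented) $\sigma$-field generated by $(x_j)$ and the paths of $B$ up to time $t$.
For an event $E\in\sigma(\eta)$ of positive probability, let $M^E_t:=\BP(E\mid\mathcal F_t)$.
This martingale starts at $\BP(E)$, by independence, and it stays positive on $E$.
By martingale representation, $dM^E_t=M^E_t\langle b^E_t,dB_t\rangle$ for a predictable
$\ell^2$-valued process $b^E$. Write $\|b\|^2:=\int_0^1|b_t|^2dt$.

Let $D\subset E$ be another such event. By Girsanov's theorem, $B^D:=B-\int b^D_t\,dt$ is a sequence
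of independent Brownian motions under $\BP(\cdot\mid D)$. It\^o's formula gives
\begin{align}\label{eito}
\log\frac{M^E_t}{M^D_t}=\log\frac{\BP(E)}{\BP(D)}+\int_0^t\langle b^E_r-b^D_r,dB^D_r\rangle
-\frac12\int_0^t|b^E_r-b^D_r|^2\,dr.
\end{align}
The left-hand side is non-negative. Localizing and taking expectations, we obtain
\begin{align}\label{edrift}
\BE\big[\|b^E-b^D\|^2\mid D\big]\le2\log\frac{\BP(E)}{\BP(D)}.
\end{align}
Put $\ell:=\log(1/p)$. Take $D=A$ and let $E$ be the sure event, so that $b^E=0$. At $t=1$, equation \eqref{eito} says
that $\ell=N+\|b^A\|^2/2$ on $A$, where $N:=\int_0^1\langle b^A_r,dB^A_r\rangle$.
In particular $\|b^A\|>0$ a.s.\ on $A$. By \eqref{edrift} we have $\BE[N^2\mid A]\le2\ell$. Therefore
\begin{align}\label{esmall}
\BP(\|b^A\|^2<\ell\mid A)\le\BP(N>\ell/2\mid A)\le8/\ell.
\end{align}

On $A$, let $\pi^A_j:=\|b^A\|^{-2}\int_0^1(b^{A,j}_t)^2dt$ be the share of the $j$-th coordinate in the energy of $b^A$.
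Fix $s$, and define $\pi^{A_s}$ in the same way. Let $D:=A\cap A_s$ and $q:=\BP(D)$; we may assume $q>0$.
The Cauchy--Schwarz inequality shows that, on $D$,
\begin{align*}
\sum_j|\pi^A_j-\pi^{A_s}_j|\le2\bigg\|\frac{b^A}{\|b^A\|}-\frac{b^{A_s}}{\|b^{A_s}\|}\bigg\|
\le\frac{4\|b^A-b^{A_s}\|}{\|b^A\|}.
\end{align*}
The sum is also at most $2$. Applying \eqref{edrift} with $E=A$ and with $E=A_s$ gives
$\BE[\|b^A-b^{A_s}\|\mid D]\le2\sqrt{2\log(p/q)}$. Together with \eqref{esmall} this yields
\begin{align}\label{eweights}
\BE\Big[\I_D\sum_j|\pi^A_j-\pi^{A_s}_j|\Big]\le\frac{8\sqrt2\,q\sqrt{\log(p/q)}}{\sqrt\ell}+\frac{16p}\ell
\le\frac{5p}{\sqrt\ell}+\frac{16p}\ell,
\end{align}
because $r\sqrt{\log(1/r)}\le0.43$ on $(0,1]$. If $\sqrt\ell\ge9/2$, the right-hand side is at most $9p/\sqrt\ell$.
Otherwise the trivial bound $2p$ is.

Finally fix a probability density $h$ on $\BG$ and define
\begin{align*}
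w^A(\eta,g):=\BE\Big[\I_A\sum_j\pi^A_jh(x_j^{-1}g)\;\Big|\;\eta\Big].
\end{align*}
After a change on a null set, this is an anchoring kernel for $A$. The integrand in the martingale
representation is unique. Hence the weights $\pi^A_j$ are covariant under renumbering of the pairs $(x_j,B^j)$, and
$\pi^{A_s}((x_j),B)=\pi^A((s^{-1}x_j),B)$ almost surely. Since the marked process of these pairs is
stationary, $w^{A_s}=(w^A)_s$ almost everywhere. Jensen's inequality now bounds $\Delta_{w^A}(s)$ by
the left-hand side of \eqref{eweights}.
\end{proof}

\begin{remark}\rm
Theorem \ref{tanchor} can be read as a single big jump principle. Sites at which a rare event occurs
jointly, with probability comparable to $p$, attribute it to the same part of the noise.
The bound depends neither on the event nor on the group.
\end{remark}

\section{Tail measures of noise-driven fields}\label{secmain}

Limits of random fields are understood in the sense of finite-dimensional distributions.

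\begin{theorem}\label{tmain}
For a tail measure $\nu$ on $\BG$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\nu$ is the tail measure of a regularly varying noise-driven field.
\item[{\rm (ii)}] $\nu$ is the tail measure of a regularly varying stationary field which is a limit of noise-driven fields.
\item[{\rm (iii)}] The max-stable field of $\nu$ is a limit of noise-driven fields.
\item[{\rm (iv)}] The max-stable field of $\nu$ is a limit of mixed moving maxima.
\item[{\rm (v)}] $\nu$ is approximable.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{emax} and inclusion--exclusion, (v) implies (iv).
A mixed moving maximum is an equivariant function of a Poisson process on $\BG$ with mark measure $\BM\otimes\rho$.
Hence (iv) implies (iii). The max-stable field of $\nu$ is regularly varying with tail measure $\nu$, so
(iii) implies (ii). Clearly (i) implies (ii).

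Assume (v), and let $\nu_n\to\nu$ have moving shift representations, realized as in Section \ref{seckernel}.
By Lemmas \ref{lmetric} and \ref{ltrunc} we can choose $R_n$ such that the fields $V^n:=Y^{1,R_n}$ under
$\BP_n:=(\alpha\log R_n)^{-1}\nu_n$ satisfy the assumptions of Lemma \ref{lglue}. The resulting measure $\Lambda$ is
the product of $\lambda$ and a $\sigma$-finite measure, and the flow acts only on the first factor.
The maximum field of $\Lambda$ is therefore noise-driven, which proves (i).

It remains to show that (ii) implies (v). Let $X$ be a field as in (ii) and let $Y$ be the field of $\nu$.
By Lemma \ref{ltrunc} it suffices to show that $[Y^{1,R}]$ is approximable for fixed $R>1$.
Take $x_n\to\infty$ such that neither $x_n$ nor $Rx_n$ is an atom of the law of $X_e$.
The function $v\mapsto\min_i(v_i/y_i)^\alpha\I\{v\in(1,R]^k\}$ is bounded. Its discontinuities are not charged by
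the law of $(Y_{s_i})$, since the one-dimensional marginals of $\nu$ have no positive atoms. Regular variation
and \eqref{ebracket} therefore give
\begin{align}\label{etrunc}
\frac{\BE(X_e^{x_n,R})^\alpha}{\BP(X_e>x_n)}\to\alpha\log R,\qquad[X^{x_n,R}]\to[Y^{1,R}].
\end{align}
For fixed $n$, the quantities in \eqref{etrunc} are continuous when $X$ is approximated in
finite-dimensional distributions, by the choice of $x_n$. Using Lemma \ref{lmetric} we thus find
noise-driven fields $X^n$ with the following properties. With
\begin{align*}
V^n:=(X^n)^{x_n,R},\qquad p_n:=\BP(X^n_e>x_n),\qquad c_n:=\BE(V^n_e)^\alpha,
\end{align*}
we have $0<p_n\to0$, $c_n/p_n\to\alpha\log R$ and $[V^n]\to[Y^{1,R}]$.
Apply Theorem \ref{tanchor} to the event $\{X^n_e>x_n\}$ and then Lemma \ref{lcut} to $V^n$. We obtain
tail measures $\nu'_n$ with moving shift representations such that
\begin{align*}
|S_{[V^n]}(\bs,\by)-S_{\nu'_n}(\bs,\by)|\le\frac{p_n}{c_n}\Big(\frac R{y_1}\Big)^\alpha\frac{9(k-1)}{\sqrt{\log(1/p_n)}}\to0.
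\end{align*}
Hence $\nu'_n\to[Y^{1,R}]$.
\end{proof}

\section{Anchoring maps at infinity}\label{secboundary}

A tail measure with a moving shift representation has the anchor $g\in\BG$. Along a convergent sequence the anchor
may escape to infinity. We now show that on many groups this is the only thing that can happen.

Let $\BG$ act continuously on a compact metrizable space $\BB$. Assume that the action is {\em amenable}, so that
there are measurable $m_n\colon\BB\times\BG\to[0,\infty)$ with $\|m_n(z,\cdot)\|_1=1$ and
\begin{align}\label{eamen}
\sup_{z\in\BB}\int|m_n(s^{-1}z,s^{-1}g)-m_n(z,g)|\,\lambda(dg)\to0,\quad s\in\BG;
\end{align}
see \cite{AD02}. If $\BG$ is amenable, then $\BB$ can be a single point. A hyperbolic group acts amenably on its
boundary \cite{Adams94}. A connected semisimple Lie group with finite centre, and each of its closed subgroups,
acts amenably on its flag manifold. For the isometries of hyperbolic space this is the sphere at infinity.

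An {\em anchoring map in $\BB$} for a tail measure $(\nu,Y)$ is a probability kernel $\kappa$ from $\Omega$ to $\BB$ such that,
for each $s\in\BG$ and each continuous $h\colon\BB\to\R$,
\begin{align}\label{eanchorB}
\int h(z)\,\kappa(\theta_s\omega,dz)=\int h(s^{-1}z)\,\kappa(\omega,dz)
\quad\text{for $\BQ$-a.e.\ $\omega$ with $Y_s(\omega)>1$}.
\end{align}

\begin{theorem}\label{tboundary}
A tail measure belongs to a regularly varying noise-driven field if and only if it has an anchoring map in $\BB$.
\end{theorem}
\begin{proof}
Given $\kappa$, put $w^n(\omega,g):=\I\{Y_e(\omega)>1\}\int m_n(z,g)\,\kappa(\omega,dz)$. By \eqref{eanchorB},
$\Delta_{w^n}(s)$ is at most the supremum in \eqref{eamen}. Corollary \ref{ccut} and Theorem \ref{tmain} apply.

Conversely, by Theorem \ref{tmain} let $\nu_n\to\nu$ have moving shift representations.
Fix $z_0\in\BB$ and a countable dense subgroup $\Gamma\subset\BG$. The space $E:=[0,\infty]^\Gamma\setminus\{0\}$
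is locally compact, and each compact subset is covered by finitely many sets $\{y:y_t>\varepsilon\}$.
Let $\mu_n$ be the law of $((Y_t)_{t\in\Gamma},gz_0)$ under $\nu_n$, restricted to $E\times\BB$.
These measures are uniformly bounded on compact sets, and they are invariant under the maps
$(y,z)\mapsto((y_{st})_{t\in\Gamma},s^{-1}z)$, $s\in\Gamma$. A subsequence converges vaguely to a measure $\mu$ with the same invariance.
Since $\BB$ is compact and $\nu_n\to\nu$, the first marginal of $\mu$ is the law of $(Y_t)_{t\in\Gamma}$ on $E$ under $\nu$.

Disintegrate $\mu$ over this marginal and let $\kappa(\omega,\cdot)$ be the resulting kernel evaluated at $(Y_t(\omega))_{t\in\Gamma}$
(and $\delta_{z_0}$ if this vector vanishes). Put $f:=\I\{Y_e>1\}\int h(z)\,\kappa(\cdot,dz)$.
Uniqueness of the disintegration gives, for $s\in\Gamma$,
\begin{align*}
f\circ\theta_s=\I\{Y_s>1\}\int h(s^{-1}z)\,\kappa(\cdot,dz),\quad\nu\text{-a.e.}
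\end{align*}
Both sides are continuous in $s$ as elements of $L^1(\nu)$. So the identity holds for all $s\in\BG$, which implies \eqref{eanchorB}.
\end{proof}

\begin{example}\rm
Let $\BG$ be the group of orientation preserving isometries of a real hyperbolic space with origin $o$.
Let $P(x,\zeta)$ be the Poisson kernel and $\sigma$ the uniform distribution on the sphere at infinity.
The field $Y_s:=uP(so,\zeta)^{1/\alpha}$ under $\sigma(d\zeta)\rho(du)$ is a tail measure.
It has no moving shift representation, since $\int Y_s^\alpha\,\lambda(ds)=\infty$.
But $\zeta$ is an anchor at infinity, so this tail measure belongs to a noise-driven field.
\end{example}

On trees the criterion becomes geometric. In the rest of this section $\BG$ is a countable group whose Cayley graph
is the regular tree of degree $q+1\ge3$, for instance a free group of finite rank at least $2$.
Let $|s|$ be the word length and let $\lambda$ be the counting measure.
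We write $\cE:=\{s:Y_s>1\}$ for the exceedance set, and $\cE^r$ for the set of vertices within distance $r$ of $\cE$.

\begin{theorem}\label{ttree}
A tail measure on the tree belongs to a regularly varying noise-driven field if and only if, for each $r\ge0$,
the connected component of $e$ in $\cE^r$ has $\BQ$-a.s.\ at most two ends.
\end{theorem}
\begin{proof}
Assume the condition, and let $C$ be the component of $e$ in $\cE^n$.
If $C$ is finite, let $w^n$ be uniform on $C$. Otherwise let $w^n$ be the average, over the ends of $C$,
of the uniform distribution on the first $n$ vertices of the ray from $e$ to that end.
If $e,s\in\cE$ and $|s|\le n$, then $s\in C$ and $\|w^n_e-w^n_s\|_1\le2|s|/n$.
Corollary \ref{ccut} and Theorem \ref{tmain} apply.

For the converse we use a counting argument in the style of \cite{BuKe89}. Call $v$ an {\em $n$-fork} of a set $C$
if $C$ contains three paths of length $n$ which start at $v$ and are otherwise disjoint.
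A finite set $C$ has at most $|C|/n$ such vertices. To see this, root each component, and call a vertex deep
if it has a descendant at distance $n-1$. Each $n$-fork has at least two deep children. So the number of
$n$-forks is at most the number of deep vertices without deep children. These vertices have disjoint sets of descendants,
each with at least $n$ elements (counting the vertex itself).

Let $b_r$ be the size of a ball of radius $r$. Suppose that $\nu$ has a moving shift representation, and let $C:=\{s:uF_s>1\}$.
Then $\cE=gC$ and $\int|C|\,d(\BM\otimes\rho)=\nu(e\in\cE)=1$. Summing over $g$, we obtain
\begin{align*}
\nu(\text{$e$ is an $n$-fork of $\cE^r$})=\int\#\{\text{$n$-forks of $C^r$}\}\,d(\BM\otimes\rho)\le b_r/n.
\end{align*}
The event on the left is a finite union of events of the form $\{Y_{s_1}>1,\dots,Y_{s_k}>1\}$.
By inclusion--exclusion the bound extends to all approximable $\nu$.
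Let $n\to\infty$ and use stationarity. We find that, $\nu$-a.e., no vertex is the starting point of three
otherwise disjoint rays in $\cE^r$. Thus no component has three ends.
\end{proof}

\begin{example}\label{exBR}\rm
Let $\alpha=1$ and $c>0$. Attach independent $N(0,c)$ variables to the edges of the tree,
and let $B_s$ be their sum along the path from $e$ to $s$. The Brown--Resnick tail measure is given by
$Y_s:=uW_s$ with $W_s:=\exp(B_s-c|s|/2)$. The proof of its stationarity in \cite{KSdH09} works on any group.
We claim that it belongs to a noise-driven field if and only if
\begin{align*}
c\ge8\log q.
\end{align*}
If $c>8\log q$, then $\sum_s\BE W_s^{1/2}=\sum_s\exp(-c|s|/8)<\infty$. Hence $\cE$ is finite and Theorem \ref{ttree} applies.
The case of equality follows by taking limits. Let $c<8\log q$. For $|s|=n$ we have
$\BP(W_s\ge1)=\exp(-cn/8+o(n))$. So we can choose $n$, and then $\varepsilon>0$, such that the following holds
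in a $q$-ary subtree: the expected number of vertices at depth $n$ at which $W$ is at least its value at the root,
and has not dropped below $\varepsilon$ times this value on the way, exceeds $1$. Iterating gives a supercritical Galton--Watson process.
Using it in three branches, and taking $u$ large, we see that the component of $e$ in $\cE$ has at least three ends with positive probability.

The same threshold appears for nonsingular Gaussian actions on trees \cite{AIM21}.
Note that $\chi(s)\le\exp(-c|s|/8)$. For $4\log q<c<8\log q$ the extremogram is therefore square summable.
Even so, no noise-driven field has this tail process.
\end{example}

\section{The role of the group}\label{secgroup}

A stationary random field $X$ gives rise to the representation $\pi(s)f:=f\circ\theta_s$ on the
centred functions in $L^2(\sigma(X))$. It is {\em ergodic} if $\pi$ has no non-zero invariant vector, and {\em mixing} if the coefficients
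of $\pi$ vanish at infinity. We call a tail measure {\em null} if
\begin{align}\label{enull}
\inf_{s\in\BG}\sum_{t,t'\in H}\chi(t^{-1}st')=0\quad\text{for each finite $H\subset\BG$}.
\end{align}

We recall the following facts \cite{BHV08,CCJJV01}. The group is amenable iff there are probability densities $f_n$ with
$\|f_n-f_n(s^{-1}\cdot)\|_1\to0$ locally uniformly in $s$. It has property (T) iff each unitary representation with almost
invariant vectors has a non-zero invariant vector, and this holds iff each continuous conditionally negative definite function is bounded.
It has the Haagerup property iff some representation with coefficients vanishing at infinity has almost invariant vectors,
and this holds iff there is a proper continuous conditionally negative definite function.

\begin{theorem}\label{tgroup}
\begin{enumerate}
\item[{\rm (i)}] Every tail measure belongs to a regularly varying noise-driven field iff $\BG$ is amenable.
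\item[{\rm (ii)}] Every tail measure belongs to a regularly varying mixing field iff $\BG$ has the Haagerup property.
\item[{\rm (iii)}] If $\BG$ does not have property (T), then every tail measure belongs to a regularly varying ergodic field.
If $\BG$ has property (T), then exactly the null tail measures do.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nu_0$ be the tail measure of the constant field $Y_s=u$ under $\rho(du)$. Its extremogram equals $1$, so it is not null.

(i) If $\BG$ is amenable, apply Theorem \ref{tboundary} with $\BB$ a single point.
Conversely, suppose that $\nu_n\to\nu_0$, where $\nu_n$ is given by \eqref{emoving} with $F^n$ and $\BM_n$.
Then $f_n(g):=\int(F^n_{g^{-1}})^\alpha\,d\BM_n$ is a probability density, and
\begin{align*}
\int\min\{f_n(g),f_n(s^{-1}g)\}\,\lambda(dg)\ge\nu_n(Y_e>1,Y_s>1)\to1
\end{align*}
locally uniformly, by Lemma \ref{lmetric}. Hence $\BG$ is amenable.

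Next we prove the necessary conditions in (ii) and (iii). Let $X$ be regularly varying with tail measure $\nu$.
Let $f_x$ be $\I\{X_e>x\}$, centred and normalized in $L^2$. Then $\langle\pi(s)f_x,f_x\rangle\to\chi(s)$ as $x\to\infty$.
The convergence is locally uniform, by the argument of Lemma \ref{lmetric}.
If $\nu=\nu_0$, then the $f_x$ are almost invariant. If $X$ is also mixing, then $\BG$ has the Haagerup property.
Now let $\nu$ be arbitrary, let $X$ be ergodic and let $\BG$ have property (T). Then $\pi$ has no almost invariant vectors.
Hence there is a probability measure $m$ on $\BG$ with $r:=\|\pi(m)\|<1$; see \cite[Appendix G.4]{BHV08}. It follows that
\begin{align*}
\int\chi(t^{-1}st')\,m^{*n}(ds)=\lim_{x\to\infty}\langle\pi(m)^n\pi(t')f_x,\pi(t)f_x\rangle\le r^n,
\end{align*}
which implies \eqref{enull}.

For the constructions, let $X$ be the maximum field of a stationary field $(\Lambda,Y)$ and let $s_j\in\BG$. Suppose that
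\begin{align}\label{eindep}
\Lambda(Y_t>\varepsilon,Y_{s_jt'}>\varepsilon)\to0\quad\text{as $j\to\infty$},
\end{align}
for all $\varepsilon>0$ and all $t,t'$ in a finite set $H$. By \eqref{emax}, the vectors $(X_t)_{t\in H}$ and $(X_{s_jt})_{t\in H}$
are then asymptotically independent. If such a sequence exists for each $H$, then $X$ is ergodic.
If \eqref{eindep} holds for each $H$ and each sequence $s_j\to\infty$, then $X$ is mixing.
In particular the max-stable field of a null tail measure is ergodic. This settles the case of property (T).

Finally, let $\gamma$ be a continuous conditionally negative definite function. Take a measurable centred Gaussian field
$B$ with $B_e=0$ and $\BE(B_s-B_t)^2=\gamma(s^{-1}t)$. For $L>0$, the field $I^L_s:=\I\{|z+B_s|\le L\}$ under $\BP\otimes dz/(2L)$
is stationary. The measure of $\{I^L_{s_1}=\dots=I^L_{s_k}=1\}$ is
\begin{align}\label{ewindow}
\BE\Big(1-\frac{\max_iB_{s_i}-\min_iB_{s_i}}{2L}\Big)^+.
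\end{align}
This equals $1$ for $k=1$, and it tends to $1$ as $L\to\infty$. For fixed $L$ and $k=2$ it tends to $0$ as $\gamma(s_1^{-1}s_2)\to\infty$.

Let $(\nu,Y)$ be any tail measure. On the product space, with $\nu$ divided by $\alpha\log R_n$, put $V^n_s:=Y^{1,R_n}_sI^{L_n}_s$, where $R_n,L_n\to\infty$.
The survival function of $[V^n]$ is that of $[Y^{1,R_n}]$ multiplied by \eqref{ewindow}. So $[V^n]\to\nu$ by Lemma \ref{ltrunc}, and
Lemma \ref{lglue} gives a measure $\Lambda$ whose maximum field $X$ is regularly varying with tail measure $\nu$.
Suppose that $\gamma(s_j)\to\infty$. Then $\gamma(t^{-1}s_jt')\to\infty$, since $\sqrt\gamma$ is subadditive. Thus \eqref{eindep} holds on each part of $\Lambda$,
and hence for $\Lambda$, by dominated convergence. Therefore $X$ is ergodic if $\gamma$ is unbounded, and mixing if $\gamma$ is proper.
\end{proof}

\section{Concluding remarks}\label{secconcl}

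On an amenable group the Palm property of a tail process is the only constraint, even within the
class of noise-driven fields. On any other group there are further constraints, and by Theorem \ref{tmain}
they are exactly those inherited from moving shift representations.
Theorem \ref{tboundary} describes them intrinsically whenever $\BG$ acts amenably on a compact metrizable space.
We do not have an intrinsic description of the approximable tail measures on the remaining groups.

Theorem \ref{tgroup} identifies the tail measures of ergodic fields on every group.
For mixing fields it does so only under the Haagerup property, and the general case remains open.
We have also not decided whether the rate $1/\sqrt{\log(1/p)}$ in Theorem \ref{tanchor} is optimal.

\end{document}
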